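# LOGARITHMIC SOBOLEV INEQUALITIES FOR NON SYMMETRIC QUANTUM DIRICHLET FORMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bakry–Émery criterion is proved for quantum Markov semigroups which satisfy no detailed balance condition. It gives a logarithmic Sobolev inequality, hypercontractivity and exponential decay of relative entropy, with dimension-free constants. These properties and the sector condition are then shown to hold, uniformly in the volume, for the non equilibrium steady states of weakly interacting open spin systems.

## Introduction.

Non commutative Dirichlet forms began with a logarithmic Sobolev inequality, the one proved by Gross for the Clifford algebra [G2]. Their general theory is due to Albeverio and Høegh-Krohn [AH]. Guido, Isola and Scarlatti [GIS] removed the symmetry assumption, replacing it by a sector condition, and proposed open quantum systems as the field of application. For such systems one wants to know how fast the stationary state is reached when the number of degrees of freedom is large. The strongest standard answer is a logarithmic Sobolev inequality whose constant does not depend on that number ([OZ], [KT]).

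There are two main ways to such estimates. One uses curvature ([CM], [WZ]), although the usual $\Gamma_2$ condition alone does not give the logarithmic Sobolev inequality [JZ]. The other follows the theory of Stroock and Zegarlinski [SZ]. After the product and commuting cases ([TPK], [KACR]), it has recently reached non commuting Hamiltonians, in one dimension and at high temperature ([CDL], [GGW], see also [CPS]).

Both ways start from a known state and a dynamics in detailed balance with it. A driven system, or one in contact with reservoirs at different temperatures, offers neither. In that generality Gao and Guo [GG] prove entropy decay at a rate which loses the logarithm of an index, hence a factor of the volume. Gaussian semigroups are treated in [LWW]. There are also many results on convergence in norm ([MZ], [CLMP], [MRSCT]). To our knowledge, no volume-independent logarithmic Sobolev inequality or entropy decay rate was known for general non equilibrium steady states of quantum spin systems, however weak the interaction.

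In this paper we prove a criterion which needs no symmetry and no formula for the stationary state. The classical model is the operator $\frac12\Delta+b\cdot\nabla$ on $\mathbf R^n$, for which
$$2\Gamma_2(f)=|{\rm Hess}\,f|^2-2\langle\nabla f,(Db)\nabla f\rangle .\tag{0.1}$$
If the symmetric part of $Db$ is at most $-\kappa$, the invariant measure satisfies ${\rm Ent}(f^2)\le\kappa^{-1}\int|\nabla f|^2$ by the method of [BE], whether or not $b$ is a gradient.

Let now $L$ be a Lindblad generator with jump operators $V_\alpha$ and faithful invariant state $\sigma$. Put $\delta_\alpha X=u_\alpha[V_\alpha,X]$, where the unitaries $u_\alpha$ are at our disposal. We keep the Hessian term of (0.1) and require
$$2\Gamma_2(X)\ge\sum_{\alpha,\beta}|\delta_\beta\delta_\alpha X|^2+2\kappa\,\Gamma(X).\tag{0.2}$$
We shall prove that then
$$D(X\sigma X^*\|\sigma)\le\frac{\log 6K}{\kappa}\,\sigma(\Gamma(X))\qquad\text{whenever }\sigma(X^*X)=1.\tag{0.3}$$
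Here $K$ measures the imbalance between the jumps and their adjoints. The constant is asymptotically sharp as $K\to\infty$.

Section 1 fixes the notation.

In Section 2 we expand an observable in iterated derivatives along the semigroup. We prove for this expansion an inequality of the type introduced by Bonami [B]. This is the main new step, and it needs no curvature or mixing hypothesis. The expansion is the chaos expansion of a quantum stochastic flow [E], and its completeness is akin to the asymptotic completeness of [KM]. The idea of reading a logarithmic Sobolev inequality off the driving noise is classical, see [CHL]. No stochastic calculus will be needed.

Section 3 contains the criterion, in a form more flexible than (0.2). It also gives the sector condition, which is an assumption in [GIS].

In Section 4 we deduce hypercontractivity and entropy decay.

In Section 5 we verify the criterion for all sufficiently weak interactions between noisy spins. The interactions may be Hamiltonian or dissipative, and of short or long range. We also treat fermions with an arbitrary quadratic Hamiltonian.

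## Section 1. Preliminaries.

In this section we introduce the forms and norms used throughout.

Let $\mathcal A$ be a full matrix algebra. States are identified with density matrices, and $D(\rho\|\sigma)={\rm tr}\,\rho(\log\rho-\log\sigma)$. Let $T_t=e^{tL}$, where
$$LX=i[H,X]+\sum_{\alpha\in I}\Big(V_\alpha^*XV_\alpha-\tfrac12\{V_\alpha^*V_\alpha,X\}\Big),\tag{1.1}$$
with $H=H^*$ and $I$ finite. The *standing assumptions* are that there is a faithful invariant state $\sigma$, and that only the scalars commute with all the $V_\alpha$. One has
$$\Gamma(X,Y):=L(X^*Y)-L(X^*)Y-X^*L(Y)=\sum_\alpha[V_\alpha,X]^*[V_\alpha,Y].\tag{1.2}$$
We put $\Gamma(X)=\Gamma(X,X)$ and $2\Gamma_2(X)=L\Gamma(X)-\Gamma(X,LX)-\Gamma(LX,X)$.

**1.1 Definition.** A *gauge* is a family of unitaries $u_\alpha\in\mathcal A$, $\alpha\in I$. It defines the maps $\delta_\alpha X=u_\alpha[V_\alpha,X]$ and $\pi_\alpha X=u_\alpha Xu_\alpha^*$.

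In every gauge $\Gamma(X,Y)=\sum_\alpha(\delta_\alpha X)^*\delta_\alpha Y$, and
$$\delta_\alpha(XY)=\delta_\alpha(X)Y+\pi_\alpha(X)\delta_\alpha(Y).\tag{1.3}$$

Let $\mathcal H$ be $\mathcal A$ with the scalar product $\langle X,Y\rangle=\sigma(X^*Y)$ and the corresponding norm $\|\cdot\|$. Hilbert space adjoints of maps are denoted by $\dagger$. The form of the semigroup is $\mathcal E(X,Y)=-\langle X,LY\rangle$. Applying $\sigma$ to (1.2) gives
$$\langle LX,Y\rangle+\langle X,LY\rangle=-\sum_\alpha\langle\delta_\alpha X,\delta_\alpha Y\rangle .\tag{1.4}$$
In particular $\|\delta X\|^2:=\sum_\alpha\|\delta_\alpha X\|^2$ equals $2\,{\rm Re}\,\mathcal E(X,X)$, and vanishes only on the scalars. Hence $T_tX\to\sigma(X)1$ exponentially, $\sigma$ is the only invariant state, and
$$\|X\|^2=|\sigma(X)|^2+\int_0^\infty\|\delta T_sX\|^2\,ds.\tag{1.5}$$

We write $\|\cdot\|_p$ for the Schatten norms, and set
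$$\|X\|_{p,\sigma}=\|\sigma^{1/2p}X\sigma^{1/2p}\|_p,\qquad N(X)=\|\sigma^{-1/4}X\sigma^{1/2}\|_4 .$$
Note that $N(1)=1$. We shall use the following known facts.

**1.2 Proposition.**

*(i) $T_t$ is a contraction for each norm $\|\cdot\|_{p,\sigma}$, $1\le p\le\infty$.*

*(ii) The norm of a completely positive map from $\|\cdot\|_{p,\sigma}$ to $\|\cdot\|_{q,\sigma}$ is attained on a positive element* [Au].

*(iii) $|\langle X,hY\rangle|\le\|h\|_{2,\sigma}N(X)N(Y)$, and $N(Y)^2=\max\{\langle Y,hY\rangle:h\ge0,\ \|h\|_{2,\sigma}=1\}$.*

*(iv) Let $f$ be a bounded continuous matrix function on $0\le{\rm Re}\,z\le1$, holomorphic inside, with $\|f(iy)\|_2\le1$ and $\|f(1+iy)\|_4\le1$. Then $\|f(\theta)\|_p\le1$ for $1/p=1/2-\theta/4$.*

Part (iii) is Hölder's inequality with its case of equality, and (iv) is complex interpolation of Schatten classes.

## Section 2. The chaos expansion and a Bonami inequality.

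In this section we bound relative entropy by the mean order of an expansion obtained by iterating (1.5).

Let $\mathfrak h=L^2(\mathbf R_+\times I)$, and define $R:\mathcal H\to\mathfrak h\otimes\mathcal H$ by
$$(RX)(s,\alpha)=\delta_\alpha T_sX .$$
Applying $R$ repeatedly to the factor $\mathcal H$ gives maps $R^k:\mathcal H\to\mathfrak h^{\otimes k}\otimes\mathcal H$. Put $c_k=({\rm id}\otimes\sigma)R^k$. By (1.5),
$$\|X\|^2=\sum_{k<m}\|c_kX\|^2+\|R^mX\|^2.\tag{2.1}$$
Thus $JX=(c_kX)_{k\ge0}$ defines a contraction from $\mathcal H$ into $\mathcal F=\bigoplus_k\mathfrak h^{\otimes k}$. We set
$$n(X)=\sum_{m\ge1}\|R^mX\|^2\in[0,\infty].$$
If $n$ is finite on $\mathcal A$, then (2.1) shows that $J$ is isometric and that $n(X)=\sum_kk\|c_kX\|^2$.

**2.1 Definition.** Let $K\ge1$. A gauge is *$K$-balanced* if $\sigma\circ\pi_\alpha\le K\sigma$ for all $\alpha$, and
$$\sum_\alpha\|(\delta_\alpha X)^*\|^2\le K^2\|\delta(X^*)\|^2,\qquad X\in\mathcal A .$$

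For example, the trivial gauge is $K$-balanced if $V_\alpha^*=k_\alpha V_{\alpha'}$ for a permutation $\alpha\mapsto\alpha'$ and numbers $|k_\alpha|\le K$.

**2.2 Theorem.** *Let the gauge be $K$-balanced.*

*(i) For every $\psi=(\psi_k)\in\mathcal F$, one has $N(J^\dagger\psi)^2\le\sum_k(6K)^k\|\psi_k\|^2$.*

*(ii) If $n$ is finite on $\mathcal A$ and $\|X\|=1$, then $D(X\sigma X^*\|\sigma)\le2\log(6K)\,n(X)$.*

The proof rests on the following two lemmas and proposition.

**2.3 Lemma.** *For $h=h^*$ and $Y\in\mathcal A$,*
$$2\,{\rm Re}\langle Y,L(hY)\rangle=\langle Y,L(h)Y\rangle-\sum_\alpha\langle\delta_\alpha Y,\pi_\alpha(h)\delta_\alpha Y\rangle .$$

**Proof.** By (1.4) and (1.3),
$$\langle Y,L(hY)\rangle=-\langle LY,hY\rangle-\sum_\alpha\langle\delta_\alpha Y,\delta_\alpha(h)Y\rangle-\sum_\alpha\langle\delta_\alpha Y,\pi_\alpha(h)\delta_\alpha Y\rangle .$$
By (1.2), $L(hY)=L(h)Y+hLY+\sum_\alpha\delta_\alpha(h)^*\delta_\alpha Y$. Therefore
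$$\overline{\langle Y,L(hY)\rangle}=\langle Y,L(h)Y\rangle+\langle LY,hY\rangle+\sum_\alpha\langle\delta_\alpha Y,\delta_\alpha(h)Y\rangle .$$
Add the two equalities. $\square$

**2.4 Lemma.** *In a $K$-balanced gauge, $\|\pi_\alpha h\|_{2,\sigma}\le K^{1/2}\|h\|_{2,\sigma}$ and*
$$\int_0^\infty\sum_\alpha\|\delta_\alpha T_sh\|_{2,\sigma}^2\,ds\le K\big(\|h\|_{2,\sigma}^2-|\sigma(h)|^2\big).$$

**Proof.** We have $u_\alpha^*\sigma u_\alpha\le K\sigma$. Since the square root is operator monotone, $\|\sigma^{1/4}u_\alpha\sigma^{-1/4}\|_\infty^2\le K^{1/2}$. This gives the first inequality.

By (1.5), $R$ has norm at most $1$ when $\mathcal A$ is normed by $\|X\sigma^{1/2}\|_2$. By Definition 2.1 and (1.5), it has norm at most $K$ when $\mathcal A$ is normed by $\|\sigma^{1/2}X\|_2$. Apply the three lines theorem to the Hilbert space valued function
$$z\mapsto\sigma^{z/2}\,R\big(\sigma^{-z/2}x\,\sigma^{-(1-z)/2}\big)\,\sigma^{(1-z)/2}.$$
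It shows that $R$ has norm at most $K^{1/2}$ for $\|\cdot\|_{2,\sigma}$. (Compare the passage between spectral gaps in [W].) Finally, $Rh=R(h-\sigma(h)1)$ and $\|h-\sigma(h)1\|_{2,\sigma}^2=\|h\|_{2,\sigma}^2-|\sigma(h)|^2$. $\square$

**2.5 Proposition.** *In a $K$-balanced gauge, for $c\in\mathbf C$ and $W=(W_\alpha(s))\in\mathfrak h\otimes\mathcal H$,*
$$N(c1+R^\dagger W)^2\le|c|^2+6KU,\qquad U:=\int_0^\infty\sum_\alpha N(W_\alpha(s))^2\,ds .$$

**Proof.** By density we may take $W$ continuous with compact support. Put
$$Y_t=c1+\int_t^\infty\sum_\alpha T_{s-t}^\dagger\delta_\alpha^\dagger W_\alpha(s)\,ds,\qquad M=\sup_{t\ge0}N(Y_t)^2<\infty .$$
Then $Y_0=c1+R^\dagger W$, and $Y_t=c1$ for large $t$. Since $L^\dagger1=0$,
$$Y_t'=-L^\dagger Y_t-\sum_\alpha\delta_\alpha^\dagger W_\alpha(t).$$

Let $h\ge0$ with $\|h\|_{2,\sigma}=1$. Put $m=\sigma(h)$, $h_t=T_th$ and $F(t)=\langle Y_t,h_tY_t\rangle$. We omit the variable $t$ from $Y$ and $W$. Lemma 2.3 and (1.3) give
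$$\begin{aligned}
F'&=\langle Y,L(h_t)Y\rangle-2\,{\rm Re}\langle Y,L(h_tY)\rangle-2\,{\rm Re}\sum_\alpha\langle W_\alpha,\delta_\alpha(h_tY)\rangle\\
&=\sum_\alpha\Big(\langle\delta_\alpha Y,\pi_\alpha(h_t)\delta_\alpha Y\rangle-2\,{\rm Re}\langle W_\alpha,\pi_\alpha(h_t)\delta_\alpha Y\rangle-2\,{\rm Re}\langle W_\alpha,\delta_\alpha(h_t)Y\rangle\Big)\\
&\ge-\sum_\alpha\Big(\langle W_\alpha,\pi_\alpha(h_t)W_\alpha\rangle+2|\langle W_\alpha,\delta_\alpha(h_t)Y\rangle|\Big).
\end{aligned}$$
In the last step we completed the square, using $\pi_\alpha(h_t)\ge0$.

For large $t$ we have $F(t)=|c|^2m$. Integrate, and use Proposition 1.2(i), (iii) and Lemma 2.4:
$$F(0)\le|c|^2m+K^{1/2}U+2(KMU)^{1/2}(1-m^2)^{1/2}\le K^{1/2}U+(|c|^4+4KMU)^{1/2}.$$
Maximizing over $h$ bounds $N(Y_0)^2$ by the right hand side. Translating $W$ gives the same bound for every $N(Y_t)^2$, hence for $M$.

If $M\le K^{1/2}U$ there is nothing more to prove. Otherwise we subtract $K^{1/2}U$ and square, obtaining $M(M-6KU)\le|c|^4$. Hence $M\le|c|^2+6KU$. $\square$

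**Proof of Theorem 2.2.** (i) Write $\mathcal F=\mathbf C\oplus(\mathfrak h\otimes\mathcal F)$. Then $JX=\sigma(X)\oplus({\rm id}\otimes J)RX$, so that
$$J^\dagger(c\oplus\Psi)=c1+R^\dagger({\rm id}\otimes J^\dagger)\Psi .$$
For $\psi$ with finitely many components, the claim follows from Proposition 2.5 by induction on the highest degree. The general case follows by continuity.

(ii) Let $\lambda=(6K)^{1/2}$ and $B(z)=\sum_k\lambda^{-zk}c_k^\dagger c_k$ for ${\rm Re}\,z\ge0$. Thus $B(z)X$ is the image under $J^\dagger$ of $(\lambda^{-zk}c_kX)_k$. Since $J^\dagger$ is a contraction and (i) holds, Proposition 1.2(iv) applies to
$$f(z)=\sigma^{-z/4}\,(B(z)X)\,\sigma^{1/2}.$$
Let $\rho=X\sigma X^*$. The matrix $\rho^{\theta/4}X\sigma^{1/2}$ has norm one in the Schatten class of exponent $p'$, where $1/p'=1/2+\theta/4$. Pairing it with $f(\theta)$ gives
$${\rm Re}\,\langle\sigma^{-\theta/4}\rho^{\theta/4}X,\ B(\theta)X\rangle\le1 .$$
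Equality holds at $\theta=0$, because $J$ is isometric.

Both entries have a right derivative at $0$. For the first, the range of $X$ is the support of $\rho$. For the second we use the finiteness of $n$, which gives $\langle X,B'(0)X\rangle=-n(X)\log\lambda$. Differentiation yields
$$\tfrac14D(\rho\|\sigma)-n(X)\log\lambda\le0.\qquad\square$$

## Section 3. Curvature, logarithmic Sobolev inequalities and the sector condition.

We now give a differential inequality which bounds $n$. For a positive semidefinite hermitian form $Q$ on $\mathcal A$, we write $Q(X)=Q(X,X)$.

**3.1 Definition.** The *Ricci form* of $Q$, in a given gauge, is
$${\rm Ric}_Q(X)=-2\,{\rm Re}\,Q(X,LX)-\sum_\alpha Q(\delta_\alpha X).$$

**3.2 Theorem.** *Let the gauge be $K$-balanced, and suppose that ${\rm Ric}_Q(X)\ge\|\delta X\|^2$ for all $X$.*

*(i) If $\|X\|=1$, then $D(X\sigma X^*\|\sigma)\le2\log(6K)\,Q(X)$.*

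*(ii) If moreover $\sum_\alpha\|[\delta_\alpha,L]X\|^2\le C_1^2\|\delta X\|^2$ for all $X$, then*
$$|\mathcal E(X,Y)|\le C_1Q(X)^{1/2}Q(Y)^{1/2}.$$

**3.3 Corollary.** *In a $K$-balanced gauge, (0.2) with $\kappa>0$ implies (0.3). It is enough that (0.2) hold after $\sigma$ is applied to both sides.*

**Proof.** Take $Q(X)=\|\delta X\|^2/2\kappa$. Since $\sigma\circ L=0$,
$$2\kappa\,{\rm Ric}_Q(X)=2\sigma(\Gamma_2(X))-\sum_{\alpha,\beta}\|\delta_\beta\delta_\alpha X\|^2\ge2\kappa\|\delta X\|^2.\qquad\square$$

**3.4 Lemma.**

*(i) If ${\rm Ric}_Q\ge\|\delta\,\cdot\|^2$, then $n\le Q$.*

*(ii) If $n$ is finite, then ${\rm Ric}_n=\|\delta\,\cdot\|^2$.*

*(iii) If $Q(X)=\|gX\|^2$ for a linear map $g$ on $\mathcal A$, then*
$${\rm Ric}_Q(X)=-2\,{\rm Re}\langle gX,[g,L]X\rangle+\sum_\alpha\big(\|\delta_\alpha gX\|^2-\|g\delta_\alpha X\|^2\big).\tag{3.1}$$

**Proof.** Forms on $\mathcal H$ are extended to $\mathfrak h^{\otimes k}\otimes\mathcal H$ by tensoring with the scalar product.

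(i) Evaluate the hypothesis at $T_sX$ and integrate over $s$. This gives $Q(X)\ge\|RX\|^2+Q(RX)$. Now iterate.

(ii) The identity $n(X)=\|RX\|^2+n(RX)$, applied to $T_tX$, reads
$$n(T_tX)=\int_t^\infty\Big(\|\delta T_sX\|^2+\sum_\alpha n(\delta_\alpha T_sX)\Big)ds .$$
Differentiate at $t=0$.

(iii) Write $gL=Lg+[g,L]$ and apply (1.4) to $gX$. $\square$

**Proof of Theorem 3.2.** Part (i) follows from Lemma 3.4(i) and Theorem 2.2(ii).

For (ii), apply (1.4) to $X$ and $LY$:
$$\mathcal E(LX,Y)+\mathcal E(X,LY)=\sum_\alpha\langle\delta_\alpha X,\delta_\alpha LY\rangle=\sum_\alpha\Big(\langle\delta_\alpha X,[\delta_\alpha,L]Y\rangle-\mathcal E(\delta_\alpha X,\delta_\alpha Y)\Big).$$
Replace $X,Y$ by $T_sX,T_sY$ and integrate. Since $\mathcal E(T_sX,T_sY)\to0$, we get
$$|\mathcal E(X,Y)-\mathcal E(RX,RY)|\le C_1\|RX\|\,\|RY\| .$$
We iterate this estimate. As $\|R^mX\|$ and $\|R^mY\|$ tend to zero,
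$$|\mathcal E(X,Y)|\le C_1\sum_{m\ge1}\|R^mX\|\,\|R^mY\|\le C_1n(X)^{1/2}n(Y)^{1/2}.$$
Lemma 3.4(i) concludes the proof. $\square$

## Section 4. Hypercontractivity and decay of entropy.

This section is auxiliary. We adapt Gross's argument ([G1], [OZ]) to the inequality obtained above. The $L^p$ regularity hypothesis of [OZ] and [KT] is avoided by the maximum principle on a strip, in the manner of [JRSWW]. See [GW] for a related treatment without regularity.

**4.1 Theorem.** *Suppose that $D(X\sigma X^*\|\sigma)\le C\|\delta X\|^2$ whenever $\|X\|=1$. Then, for $t\ge0$:*

*(i) $D(\rho\circ T_t\|\sigma)\le e^{-t/C}D(\rho\|\sigma)$ for every state $\rho$.*

*(ii) $\|T_tX\|_{q,\sigma}\le\|X\|_{p,\sigma}$ for $X\in\mathcal A$, $p\ge2$ and $q=pe^{t/C}$.*

**4.2 Lemma.** *Under the same hypothesis, let $\rho$ be a faithful state and put*
$$G(z,w)={\rm tr}\big(\rho^{1-z-w}\sigma^wL(\sigma^{-w}\rho^{z+w}\sigma^{-z})\sigma^z\big).$$
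*Then ${\rm Re}\,G(x,x)\le-2xD(\rho\|\sigma)/C$ for $0\le x\le1/4$.*

**Proof.** The function $G$ is entire, and bounded when ${\rm Re}\,z$ and ${\rm Re}\,w$ are bounded. Put $X=\sigma^{-w}\rho^{z+w}\sigma^{-z}$ and $D=D(\rho\|\sigma)$.

If ${\rm Re}\,z={\rm Re}\,w=0$, then $X$ is unitary. The same trace with $T_t$ in place of $L$ then has modulus at most $1$, and equals $1$ at $t=0$. So ${\rm Re}\,G\le0$.

If ${\rm Re}\,z=1/2$ and ${\rm Re}\,w=0$, then $G=\langle X,LX\rangle$ and $X\sigma X^*=\sigma^{-w}\rho\sigma^w$. This state has relative entropy $D$. So ${\rm Re}\,G=-\frac12\|\delta X\|^2\le-D/2C$. Since $G(\bar w,\bar z)=\overline{G(z,w)}$, the same bound holds when ${\rm Re}\,z=0$ and ${\rm Re}\,w=1/2$.

For real $y$, apply the maximum principle to ${\rm Re}\,G(\zeta+iy,\frac12-\zeta+iy)$ on $0\le{\rm Re}\,\zeta\le\frac12$. It gives ${\rm Re}\,G(\frac14+iy,\frac14+iy)\le-D/2C$. Now apply it to ${\rm Re}\,(G(\zeta,\zeta)+2\zeta D/C)$ on $0\le{\rm Re}\,\zeta\le\frac14$. $\square$

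**Proof of Theorem 4.1.** (i) By continuity we may take $\rho$ faithful. Then $\rho\circ T_t$ is faithful as well. Since $L1=0$,
$$\frac d{dt}\Big|_{t=0}D(\rho\circ T_t\|\sigma)={\rm tr}\,\rho L(\log\rho-\log\sigma)=\lim_{x\downarrow0}\frac{G(x,x)}{2x}\le-\frac{D(\rho\|\sigma)}C .$$
Integration gives the claim.

(ii) By Proposition 1.2(ii) and continuity we may take $X$ positive and invertible. Then so is $T_tX$. Suppose $\|X\|_{1/s,\sigma}=1$ with $s\le1/2$, and put $\rho=(\sigma^{s/2}X\sigma^{s/2})^{1/s}$. The derivative of $\log\|X\|_{1/s,\sigma}$ with respect to $s$ is $-D(\rho\|\sigma)$. Its derivative in the direction $LX$ is $G(s/2,s/2)\le-sD(\rho\|\sigma)/C$. By homogeneity, $\|T_tX\|_{1/s(t),\sigma}$ is therefore non increasing for $s(t)=e^{-t/C}/p$. $\square$

We shall also need a recoverability estimate of the kind proved in [JRSWW].

**4.3 Proposition.** *Let $\mathcal B$ be a tensor factor of $\mathcal A$, let $\rho$ be faithful, and put $X_t=\rho^{1/2+it}\sigma^{-1/2-it}$. Let $\beta$ be the probability density $\beta(t)=\pi/(1+\cosh2\pi t)$. Then, with distances taken in $\mathcal H$,*
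$$D(\rho\|\sigma)-D(\rho_{\mathcal B}\|\sigma_{\mathcal B})\ge\int_{\mathbf R}{\rm dist}(X_t,\mathcal B)^2\beta(t)\,dt .$$

**Proof.** The function $v(z)=1-{\rm Re}\,{\rm tr}(\rho^{1-z}\rho_{\mathcal B}^z\sigma_{\mathcal B}^{-z}\sigma^z)$ is bounded and harmonic on $0\le{\rm Re}\,z\le1/2$, and $v(it)\ge0$. Put $Y_t=\rho_{\mathcal B}^{1/2+it}\sigma_{\mathcal B}^{-1/2-it}\in\mathcal B$. Both $X_t$ and $Y_t$ are unit vectors, and
$$v(\tfrac12+it)=1-{\rm Re}\langle X_t,Y_t\rangle=\tfrac12\|X_t-Y_t\|^2 .$$
The Poisson formula for the strip gives
$$v(x)\ge\frac12\int_{\mathbf R}\frac{\sin2\pi x}{\cosh2\pi t+\cos2\pi x}\,\|X_t-Y_t\|^2dt .$$
Divide by $x$ and let $x\downarrow0$. Since $v(0)=0$ and $v'(0)$ is the difference of the two entropies, the claim follows. $\square$

## Section 5. Non equilibrium steady states.

We now apply the criterion to open many-body systems.

Call a tuple $(h,v_1,\dots,v_m)$ in $M_d$, with $h=h^*$, *admissible* if the generator (1.1) that it defines satisfies the standing assumptions. A qubit with decay and pumping is admissible for every $h$. So is a qubit with decay, dephasing and a non zero transverse field. Fix a compact set $\mathcal K$ of admissible tuples.

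Let $\Lambda$ be any finite set, and let $\mathcal A=\bigotimes_{j\in\Lambda}M_d$, with local algebras $\mathcal A_Z$. We consider
$$L=\sum_{j\in\Lambda}\ell_j+\sum_{\emptyset\ne Z\subset\Lambda}L_Z .\tag{5.1}$$
Here $\ell_j$ acts at the site $j$ and is given by a tuple in $\mathcal K$, which may depend on $j$. Each $L_Z$ is any generator of the form (1.1) with coefficients $H_Z,V_{Z,a}\in\mathcal A_Z$. We put
$$|L_Z|=\|H_Z\|_\infty+\sum_a\|V_{Z,a}\|_\infty^2 .$$

**5.1 Theorem.** *There are constants $\mu,\varepsilon,C>0$, depending only on $\mathcal K$, such that if*
$$\sup_j\sum_{Z\ni j}\mu^{|Z|}|L_Z|\le\varepsilon,\tag{5.2}$$
*then the following hold.*

*(i) $L$ has a unique invariant state $\sigma$, and $\sigma$ is faithful.*

*(ii) $D(X\sigma X^*\|\sigma)\le2C\,{\rm Re}\,\mathcal E(X,X)$ whenever $\sigma(X^*X)=1$.*

*(iii) $|\mathcal E(X,Y)|^2\le C\,{\rm Re}\,\mathcal E(X,X)\,{\rm Re}\,\mathcal E(Y,Y)$ for all $X,Y$.*

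*(iv) $D(\rho\circ T_t\|\sigma)\le e^{-t/C}D(\rho\|\sigma)$ for all states $\rho$, and $\|T_tX\|_{pe^{t/C},\sigma}\le\|X\|_{p,\sigma}$ for all $X$ and $p\ge2$.*

*(v) For every state $\rho$,*
$$D(\rho\|\sigma)\le C\sum_{j\in\Lambda}\big(D(\rho\|\sigma)-D(\rho_{\Lambda\setminus j}\|\sigma_{\Lambda\setminus j})\big).$$

No geometry is imposed on $\Lambda$. Thus (5.2) covers lattices of every dimension, summable long range couplings and mean field couplings.

Our second example needs no smallness. Let $a_1,\dots,a_r$ be fermionic annihilation operators on their Fock space. Let $P$ be the parity operator and $\vartheta X=PXP$. For $b$ in the linear span of the $a_j$ and $a_j^*$, put $\nabla_bX=bX-\vartheta(X)b$.

**5.2 Theorem.** *Let $H$ be any self-adjoint homogeneous quadratic polynomial in the $a_j,a_j^*$. Let the jump operators be $\sqrt{p_j}\,Pa_j$ and $\sqrt{q_j}\,Pa_j^*$, with $p_j,q_j>0$. Put $K^2=\max_j\max(p_j/q_j,q_j/p_j)$. Then the standing assumptions hold, and for $\|X\|=1$*
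$$D(X\sigma X^*\|\sigma)\le2\log(6K)\sum_j\big(\|\nabla_{a_j}X\|^2+\|\nabla_{a_j^*}X\|^2\big).$$
*In particular Theorem 4.1 applies with $C=2\log(6K)/\min_j\min(p_j,q_j)$.*

Three lemmas precede the proof of Theorem 5.1. Constants $c,C>0$ may change from line to line, and depend only on $\mathcal K$.

Let $w$ run over the $d^2$ Weyl unitaries of $M_d$, which are an orthonormal basis for the normalized trace. A one-site generator is unchanged if each $v_a$ is replaced by $d^2$ copies of $v_a/d$. We attach one Weyl unitary to each copy, so that
$$\delta_{a,w}X=d^{-1}w[v_a,X].$$
We call this the *Weyl gauge*.

**5.3 Lemma.** *There are $b_0,\gamma>0$ such that each one-site generator from $\mathcal K$, with its invariant state $\varphi$ and the Weyl gauge, has the following properties.*

*(i) $\varphi\ge b_0^{-1}1$ as a matrix, and $\|\delta X\|^2\ge2\gamma\|X-\varphi(X)1\|^2$.*

*(ii) There is a linear map $g$ on $M_d$, of norm at most $C$ and with $g1=0$, such that $Q(X)=\|gX\|^2$ satisfies ${\rm Ric}_Q=\|\delta\,\cdot\|^2$.*

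**Proof.** The state $\varphi$ is unique, hence depends continuously on the tuple. So (i) follows by compactness.

For (ii), suppose that $(c_1X)(s,\alpha)$ vanishes for $0\le s\le1$. At $s=0$ we get $\varphi(w[v_a,X])=0$ for all $w$ and $a$. Since $\varphi$ is faithful, $[v_a,X]=0$ for all $a$, so $X$ is a scalar. By compactness, $|c_0X|^2+\|c_1X\|^2\ge c\|X\|^2$.

By (2.1), $\|R^2\|^2\le1-c$, and so $n(X)\le C\|X\|^2$. Let $g$ be the positive square root of the operator representing $n$. Then $g1=0$, and Lemma 3.4(ii) applies. $\square$

Let $E_j=\varphi_j\otimes{\rm id}$ be the map of $\mathcal A$ onto $\mathcal A_{\Lambda\setminus j}$ given by the invariant state of $\ell_j$, and let $\partial_j=1-E_j$.

Call a state $\sigma$ *$b$-regular* if $u\sigma u^*\le b\sigma$ for every one-site unitary $u$. Such a state is faithful: averaging over products of Weyl unitaries shows that $b^{|\Lambda|}\sigma$ dominates the tracial state. We fix
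$$b=4b_0,\qquad M=d^4b,\qquad\mu=4M^2 .$$

**5.4 Lemma.** *Let $\sigma$ be $b$-regular. Let $\Theta$ be a linear map on $\mathcal A_Z$, extended to $\mathcal A$ by tensoring with the identity, and let $\|\Theta\|$ be its norm on $(\mathcal A_Z,\|\cdot\|_\infty)$. Then $\Theta$ has norm at most $M^{|Z|}\|\Theta\|$, both on $\mathcal H$ and for $\|\cdot\|_{1,\sigma}$. If $\Theta1=0$, then*
$$\|\Theta X\|\le M^{|Z|}\|\Theta\|\sum_{i\in Z}\|\partial_iX\| .$$

**Proof.** Let $w,w',x$ run over the products of Weyl unitaries in $Z$, and let $\tau$ be the normalized trace. The $d^{4|Z|}$ maps $X\mapsto wXw'$ are an orthonormal basis for the scalar product given by the average over $x$ of $\tau(\Theta(x)^*\Theta'(x))$. So the coefficients of $\Theta$ in this basis have modulus at most $\|\Theta\|$.

By regularity, $\|\sigma^{\mp1/2}w\sigma^{\pm1/2}\|_\infty\le b^{|Z|/2}$. Each basis map therefore has norm at most $b^{|Z|}$ in both spaces. This proves the first claim.

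If $\Theta1=0$, order $Z$ and write $\Theta=\sum_{i\in Z}\big(\Theta\prod_{k\in Z,\,k<i}E_k\big)\partial_i$. $\square$

**5.5 Lemma.** *If (5.2) holds with $\varepsilon$ small enough, then $L$ has a unique invariant state $\sigma$. This state is $b$-regular and satisfies*
$$|\sigma(\partial_jX)|\le C\varepsilon\|X\|_{1,\sigma},\qquad\tfrac12\sigma\le\sigma\circ E_j\le\tfrac32\sigma .\tag{5.3}$$

**Proof.** Suppose first that $\sigma$ is a $b$-regular invariant state. Only the scalars commute with all the one-site jump operators. So the standing assumptions hold, and $\sigma$ is the only invariant state.

Fix $j$, and put $B=\sum_{Z\ni j}L_Z$ and $L'=L-B$. For the norm $\|\cdot\|_{1,\sigma}$, the maps $T_t$ are contractions, and $B$ has norm at most $2\varepsilon$ by Lemma 5.4. By the Dyson series, $e^{tL'}$ has norm at most $e^{2\varepsilon t}$.

Write $X=\sum_wwX_w$, where $w$ runs over the Weyl unitaries at $j$ and $X_w\in\mathcal A_{\Lambda\setminus j}$. By Lemma 5.4, $\|X_w\|_{1,\sigma}\le M\|X\|_{1,\sigma}$. Since $L'$ does not couple $j$ to the other sites,
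$$e^{tL'}\partial_jX=\sum_w(e^{t\ell_j}\partial_jw)\,(e^{tL'}X_w).$$
By Lemma 5.3(i), $\|e^{t\ell_j}\partial_jw\|_\infty\le Ce^{-\gamma t}$. If $\varepsilon\le\gamma/4$, Lemma 5.4 shows that
$$Y=\int_0^\infty e^{tL'}\partial_jX\,dt$$
exists and that $\|Y\|_{1,\sigma}\le C\|X\|_{1,\sigma}$.

Now $L'Y=-\partial_jX$ and $\sigma(LY)=0$. Hence $\sigma(\partial_jX)=\sigma(BY)$, which gives the first part of (5.3). For $X\ge0$ we have $\|X\|_{1,\sigma}=\sigma(X)$, so the second part follows when $C\varepsilon\le1/2$.

For a unitary $u$ at $j$ we have $u\varphi_ju^*\le b_0\varphi_j$. Together with (5.3), this shows that $\sigma$ is in fact $3b_0$-regular.

It remains to prove existence. Multiply all the $L_Z$ by $s\in[0,1]$. Let $S$ be the set of $s$ for which there is a $3b_0$-regular invariant state. It contains $0$ and is closed by compactness. Let $s\in S$. By uniqueness and compactness, the invariant states at $s'$ converge to the faithful invariant state at $s$ as $s'\to s$. For $s'$ near $s$ they are therefore $4b_0$-regular, and so $3b_0$-regular by the first part of the proof. Thus $S$ is also open, and $1\in S$. $\square$

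**Proof of Theorem 5.1.** Part (i) is contained in Lemma 5.5.

We use the Weyl gauge for the jump operators of the $\ell_j$, and the trivial gauge for those of the $L_Z$. Let $Z_\alpha$ be the site or set to which $V_\alpha$ belongs. For $\varepsilon\le1$,
$$\sup_j\sum_{\alpha:\,Z_\alpha\ni j}\mu^{|Z_\alpha|}\|V_\alpha\|_\infty^2\le C.\tag{5.4}$$
Given $X$, put $x_i=\|\partial_iX\|$ and $|x|^2=\sum_ix_i^2$. We use repeatedly that $k^3M^{2k}\le\mu^k$ for $k\ge1$.

*The gauge is balanced.* The state $\sigma\circ E_j$ is the product of $\varphi_j$ and $\sigma_{\Lambda\setminus j}$. So identities and inequalities between one-site forms for $\varphi_j$ remain true on $\mathcal A$ for the scalar product of $\sigma\circ E_j$. Lemma 5.3(i) and (5.3) then give the lower bound in
$$c|x|^2\le\|\delta X\|^2\le C|x|^2.\tag{5.5}$$
For the upper bound, Lemma 5.4 gives
$$\|\delta_\alpha X\|^2\le4\|V_\alpha\|_\infty^2M^{2|Z_\alpha|}|Z_\alpha|\sum_{i\in Z_\alpha}x_i^2,$$
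and we sum using (5.4). The same estimate for the maps $Y\mapsto(\delta_\alpha(Y^*))^*$ gives
$$\sum_\alpha\|(\delta_\alpha X)^*\|^2\le C\sum_i\|\partial_i(X^*)\|^2\le C\|\delta(X^*)\|^2 .$$
Also $\sigma\circ\pi_\alpha\le b\sigma$. Hence the gauge is $K$-balanced, with $K$ depending only on $\mathcal K$.

*The Ricci form is positive.* Let $g_j$ be the map of Lemma 5.3(ii) at the site $j$, and put $Q(X)=\sum_j\|g_jX\|^2$. By Lemma 5.4, $Q(X)\le C|x|^2$.

Apply (3.1) to each $g_j$, and split the result according to the terms of (5.1). A term not involving the site $j$ contributes exactly zero, because it and its derivations commute with $g_j$.

The contribution of $\ell_j$ is a sum of boundedly many expressions $\pm\sigma((\Theta X)^*\Theta'X)$. Here $\Theta,\Theta'$ act at $j$, vanish on $1$ and have norm at most $C$. Replacing $\sigma$ by $\sigma\circ E_j$ changes this sum by at most $C\varepsilon x_j^2$. This follows from (5.3), Lemma 5.4 and the inequality $\|Y^*Y'\|_{1,\sigma}\le\|Y\|\,\|Y'\|$.

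After the replacement, the sum is the one-site Ricci form of Lemma 5.3(ii), tensored with the scalar product of $\sigma_{\Lambda\setminus j}$. It is therefore at least $2\gamma\,\sigma(E_j|\partial_jX|^2)\ge\gamma x_j^2$.

For $Z\ni j$, the contribution of $L_Z$ is at least
$$-2\|g_jX\|\,\|[g_j,L_Z]X\|-\sum_a\|g_j[V_{Z,a},X]\|^2\ge-CM^{2|Z|}|L_Z|\,|Z|\sum_{i\in Z}x_i^2 .$$
Summing over $j$ and $Z$ and using (5.2), we obtain
$${\rm Ric}_Q(X)\ge(\gamma-C\varepsilon)|x|^2 .$$
Choose $\varepsilon$ with $C\varepsilon\le\gamma/2$. By (5.5), a fixed multiple of $Q$ satisfies the hypothesis of Theorem 3.2 and is bounded by $C\|\delta\,\cdot\|^2$. This proves (ii), and (iv) follows from Theorem 4.1.

*The sector condition.* In this paragraph we count the $\ell_j$ among the $L_Z$, so that the left hand side of (5.2) is at most $C$. Put $m_Z=M^{|Z|}|L_Z|$, fix $\alpha$ and write $A=Z_\alpha$. By Lemma 5.4,
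$$\|[\delta_\alpha,L]X\|\le C\|V_\alpha\|_\infty M^{|A|}\sum_{Z\cap A\ne\emptyset}m_Z\sum_{i\in A\cup Z}x_i .$$
We have $\sum_{Z\cap A\ne\emptyset}m_Z|Z|\le C|A|$. So the Schwarz inequality gives
$$\|[\delta_\alpha,L]X\|^2\le C\|V_\alpha\|_\infty^2M^{2|A|}|A|^2\Big(|A|\sum_{i\in A}x_i^2+\sum_{Z\cap A\ne\emptyset}m_Z\sum_{i\in Z}x_i^2\Big).$$
By (5.4), the sum over $\alpha$ is at most
$$C|x|^2+C\sum_Z|Z|\,m_Z\sum_{i\in Z}x_i^2\le C|x|^2 .$$
Now (iii) follows from (5.5) and Theorem 3.2(ii).

*Factorization of the entropy.* The map $\partial_j$ vanishes on $\mathcal A_{\Lambda\setminus j}$ and has norm at most $2M$ on $\mathcal H$. So $x_j\le2M\,{\rm dist}(X,\mathcal A_{\Lambda\setminus j})$. Let $\rho$ be faithful. The elements $X_t$ of Proposition 4.3 satisfy $X_t\sigma X_t^*=\rho$. By (ii) and (5.5),
$$D(\rho\|\sigma)\le C\sum_j{\rm dist}(X_t,\mathcal A_{\Lambda\setminus j})^2 .$$
Integrate against $\beta$ and apply Proposition 4.3. This gives (v), which extends to all $\rho$ by continuity. $\square$

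**Proof of Theorem 5.2.** Products of the jump operators give the $a_j^*a_j$, hence $P$. So the jump operators generate $\mathcal A$ as a unital algebra. Let $e$ be the support of an invariant state $\sigma$. Then
$$0=\sigma(L(1-e))=\sum_\alpha\sigma(V_\alpha^*(1-e)V_\alpha).$$
Thus the range of $e$ is invariant under all the $V_\alpha$, and $e=1$. The standing assumptions hold. Since $L$ commutes with $\vartheta$, uniqueness gives $\sigma\circ\vartheta=\sigma$.

Take $u_\alpha=P$ for all $\alpha$. The derivation attached to the jump operator $Pb$ is then $\nabla_b$. Since $(\nabla_bX)^*=\vartheta\nabla_{b^*}(X^*)$, this gauge is $K$-balanced.

Put $l_bX=bX$ and $r_bX=\vartheta(X)b$, so that $\nabla_b=l_b-r_b$. The anticommutation relations give
$$\{\nabla_c,\nabla_b\}=0,\qquad\{\nabla_c,l_b\}=\{\nabla_c,r_b\}=\{c,b\}.$$
The term of $L$ with jump operator $Pb$ equals $-\frac12(l_{b^*}\nabla_b+r_b\nabla_{b^*})$. Hence, for $c=a_j$ or $c=a_j^*$,
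$$[\nabla_c,L]=-\tfrac12(p_j+q_j)\nabla_c-\nabla_{i[H,c]} .$$
Let $Q(X)=\sum_c\|\nabla_cX\|^2$, the sum being over all the $a_j$ and $a_j^*$. In this basis the map $c\mapsto i[H,c]$ has a skew-adjoint matrix, so it contributes nothing to ${\rm Ric}_Q$. The last sum in (3.1) vanishes by anticommutation. Therefore
$${\rm Ric}_Q(X)=\sum_j(p_j+q_j)\big(\|\nabla_{a_j}X\|^2+\|\nabla_{a_j^*}X\|^2\big)\ge\|\delta X\|^2,$$
and Theorem 3.2(i) applies. $\square$

**5.6 Remark.** Take one mode, $H=0$, $p=1-\nu$ and $q=\nu\le1/2$. The computation above gives (0.2), integrated against $\sigma$, with $\kappa=1/2$. Also $K^2=(1-\nu)/\nu$. For $X=(1-\nu)^{-1/2}a^*$ we have $\|X\|=\|\delta X\|=1$, while
$$D(X\sigma X^*\|\sigma)=\log(1/\nu)\ge\kappa^{-1}\log K .$$
So the factor $\log6K$ in Corollary 3.3 cannot be lowered below $\log K$.

**5.7 Remark.** Suppose that (5.2) holds on a countable set of sites, and let $\sigma$ be a weak$^*$ limit point of the finite volume steady states. By (ii), (5.5) and the monotonicity and lower semicontinuity of relative entropy,
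$$D(\sigma(X^*\,\cdot\,X)\|\sigma)\le C\sum_j\sigma(|\partial_jX|^2)$$
for every local $X$ with $\sigma(X^*X)=1$.

**5.8 Remark.** Theorem 5.1 is a weak coupling result. We do not know whether rapid mixing and admissible one-site noise suffice for its conclusions at strong coupling.
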